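# A three-series theorem for random Hermite series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a series of the standard Hermite functions of $\mathbb R^d$, with independent symmetric coefficients, converges uniformly almost surely. The criterion holds for every $d\ge1$, with no assumption on the laws or the sizes of the coefficients. It follows from a two-sided Salem–Zygmund inequality. For $d\ge2$ we also treat arbitrary eigenbases of the harmonic oscillator, with coefficients of comparable size in each eigenspace. There the Salem–Zygmund condition is necessary for every law, and it is sufficient in all bases exactly for the subgaussian laws.

## 1. Introduction

Our aim is to characterize the almost sure uniform convergence on $\mathbb R^d$ of random series of eigenfunctions of $H=-\Delta+|x|^2$.

We start from the model case of the circle. Set $N_\ell=2^{2^\ell-1}$ for $\ell\ge0$. For a nonnegative sequence $b=(b_j)_{j\ge1}$, define
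$$\mathrm{SZ}(b)=\sum_{\ell\ge0}2^{\ell/2}\Big(\sum_{N_\ell\le j<N_{\ell+1}}b_j\Big)^{1/2}.$$
By condensation, this is comparable to $\sum_{r\ge1}r^{-1}(\ln (r+1))^{-1/2}(\sum_{j\ge r}b_j)^{1/2}$.

**Theorem 1.1** (Salem–Zygmund [SZ]). *Let $(\varepsilon_n)$ be independent Rademacher variables. If $\mathrm{SZ}((|c_n|^2))<\infty$, then $\sum_{n\ge1}\varepsilon_nc_ne^{inx}$ converges uniformly a.s.*

This condition is not necessary. The exact one is the entropy condition of Marcus and Pisier [MP]; see [T] for general independent symmetric coefficients.

Now let $(\varphi_n)$ be an orthonormal basis of eigenfunctions of $H$, and let $I(j)$ be the set of indices with eigenvalue $2j+d$. Given coefficients $(c_n)$, put
$$b_j=j^{\gamma(d)}\max_{n\in I(j)}|c_n|^2,\qquad \gamma(1)=-\tfrac16,\qquad \gamma(d)=\tfrac d2-1\quad(d\ge2).\tag{1.1}$$
Imekraz, Robert and Thomann [IRT, Theorem 2.6] proved that $\sum c_nX_n\varphi_n$ converges uniformly a.s. when the $X_n$ are i.i.d., symmetric and subgaussian, and
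$$\sum_j(\ln j)^{\kappa}\,b_j<\infty\quad\text{for some }\kappa>1.\tag{1.2}$$
Further sufficient conditions appear in [I1].

The closest result to ours is due to Imekraz and Latocca [IL, Theorem 1], who adapt the method used in [I2] on compact manifolds. They show that $\mathrm{SZ}(b)<\infty$ is necessary and sufficient under three hypotheses: $d\ge2$, the $X_n$ are Gaussian, and $c_n$ is constant on each $I(j)$. The law of the series is then rotation invariant and independent of the basis, and one can compare it with a stationary process.

Our contribution is as follows.

- For the standard Hermite basis we remove all three hypotheses (Theorem 2.1). The answer is no longer a single Salem–Zygmund condition, and it is not the same for Gaussian and Rademacher variables. This settles the case $d=1$, where in particular the logarithm in (1.2) can be deleted.
- For an arbitrary basis we extend the theorem of [IL] to all symmetric subgaussian laws, and we show that no larger class of symmetric laws is possible (Theorem 2.5).

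The general theory of Gaussian and Bernoulli processes [T, BL] describes boundedness through an optimization over chaining schemes. We do not use it. Our conditions involve only weighted sums of the coefficients.

### 1.1. Functional setting

We write $\mathbb N=\{0,1,\dots\}$, $\mathbb N_*=\mathbb N\setminus\{0\}$, and $|i|=|i_1|+\dots+|i_d|$ for $i\in\mathbb Z^d$. Let $h_n$ be the $L^2(\mathbb R)$-normalized Hermite functions. For $\alpha\in\mathbb N^d$, set
$$h_\alpha(x)=\prod_{m=1}^dh_{\alpha_m}(x_m),\qquad \Lambda_\alpha=\prod_{m=1}^d(2\alpha_m+1)^{1/12},\qquad e_\alpha=\Lambda_\alpha h_\alpha .$$
Then $\|e_\alpha\|_{L^\infty}\approx1$ (see Lemma 3.1). We partition $\mathbb N^d$ into the finite sets
$$J_k=\{\alpha:\ k_m\le(2\alpha_m+1)^{2/3}<k_m+1\text{ for all }m\},\qquad k\in\mathbb N_*^d.$$
This groups the Hermite functions whose turning points agree at the Airy scale. Finally, let
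$$w_i=(i_1\cdots i_d)^{-1/4}\quad(i\in\mathbb N_*^d),\qquad D_\ell=\{i\in\mathbb N_*^d:\ N_\ell\le|i|<N_{\ell+1}\}.$$
Note that $w_i\lesssim|i|^{-1/4}$, and that $w\in\ell^q$ for $q>4$.

### 1.2. Probabilistic setting

Scalar random variables are real. A symmetric variable $X$ is subgaussian if $\mathbb Ee^{rX}\le e^{Cr^2}$ for all $r$. Equivalently, for some $c>0$ one has $\mathbb P(|X|>t)\le e^{-ct^2}$ for all large $t$. For a series of independent symmetric terms, a.s. convergence does not depend on the chosen order of summation.

Let $Y=(Y_\alpha)_{\alpha\in\mathbb N^d}$ be independent, symmetric and square integrable. Put $\mu_k=\sum_{\alpha\in J_k}\mathbb EY_\alpha^2$. For $k\in\mathbb N^d$, define
$$\sigma_{k,\ell}^2=\sum_{i\in D_\ell}w_i^2\mu_{k+i},\qquad V_k=\sum_{i\in\mathbb N_*^d}w_i^2\mu_{k+i},\qquad \Sigma_k=\sum_{\ell\ge0}2^{\ell/2}\sigma_{k,\ell}.\tag{1.3}$$
Thus $V_k\le\Sigma_k^2$. When $V_k$ is finite, it is the variance of
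$$S_k=\sum_{i\in\mathbb N_*^d}w_i\sum_{\alpha\in J_{k+i}}Y_\alpha.\tag{1.4}$$

## 2. Main results

### 2.1. Results for the standard Hermite basis

**Theorem 2.1.** *Let $d\ge1$, and let $(\xi_\alpha)_{\alpha\in\mathbb N^d}$ be independent symmetric random variables. Define $\Sigma_k$ and $S_k$ from*
$$Y_\alpha=\Lambda_\alpha^{-1}\xi_\alpha\mathbf 1_{|\xi_\alpha|\le\Lambda_\alpha}.$$
*Then $\sum\xi_\alpha h_\alpha$ converges a.s. in $L^\infty(\mathbb R^d)$ if and only if the following three conditions hold:*

*(i) $\sum_\alpha\mathbb P(|\xi_\alpha|>\Lambda_\alpha)<\infty$;*

*(ii) the numbers $\Sigma_k$ are finite and tend to $0$ as $|k|\to\infty$;*

*(iii) $\sum_{k\in\mathbb N^d}\mathbb P(|S_k|>\varepsilon)<\infty$ for every $\varepsilon>0$.*

The theorem rests on a two-sided Salem–Zygmund inequality.

**Theorem 2.2.** *Let the $Y_\alpha$ be independent and symmetric, with $|Y_\alpha|\le\delta$ and only finitely many of them nonzero. Put*
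$$\Sigma=\sup_k\Sigma_k,\qquad \tau=\inf\Big\{t>0:\ \sum_k\mathbb P(|S_k|>t)\le1\Big\}.$$
*Then, with constants depending only on $d$,*
$$\delta+\mathbb E\Big\|\sum_\alpha Y_\alpha e_\alpha\Big\|_{L^\infty(\mathbb R^d)}\approx\delta+\Sigma+\tau .$$

For the two usual laws the criterion becomes deterministic. Given $c_\alpha\in\mathbb C$, let $a_\alpha=|c_\alpha|/\Lambda_\alpha$, and compute $V_k,\Sigma_k$ from $\mu_k=\sum_{\alpha\in J_k}a_\alpha^2$. Let $\rho_k(\varepsilon)$ be the $\ell^2$-distance from the sequence $(w_ia_\alpha)_{i\in\mathbb N_*^d,\,\alpha\in J_{k+i}}$ to the centered $\ell^1$-ball of radius $\varepsilon$. We read $e^{-\varepsilon/0}$ as $0$.

**Corollary 2.3.** *Let the $X_\alpha$ be i.i.d. standard Gaussian or Rademacher variables. Then $\sum c_\alpha X_\alpha h_\alpha$ converges a.s. in $L^\infty(\mathbb R^d)$ if and only if (ii) holds and, for every $\varepsilon>0$,*
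$$\sum_ke^{-\varepsilon/V_k}<\infty\quad\text{(Gaussian case)},\qquad \sum_ke^{-\varepsilon/\rho_k(\varepsilon)^2}<\infty\quad\text{(Rademacher case)}.$$

**Corollary 2.4.** *If the $\xi_\alpha$ are independent and symmetric and $\sum\Lambda_\alpha^{-2}\mathbb E\xi_\alpha^2<\infty$, then $\sum\xi_\alpha h_\alpha$ converges a.s. in $L^\infty(\mathbb R^d)$.*

For $d=1$ this replaces (1.2) by $\sum n^{-1/6}|c_n|^2<\infty$, and it replaces the subgaussian assumption by finite variance.

Here are two examples with $d=1$.

- Let $c_n=n^{-1/4}(\ln n)^{-1}(\ln\ln n)^{-b}$ for large $n$, with $b>0$. Then $\mu_k\approx k^{-1/2}(\ln k)^{-2}(\ln\ln k)^{-2b}$, so $V_k=o(1/\ln k)$ and $2^{\ell/2}\sigma_{0,\ell}\approx\ell^{-b}$. If $b>1$, then $\Sigma_k\lesssim(\ln\ln k)^{1-b}$. For both laws the series therefore converges exactly when $b>1$. By comparison, (1.2) covers $c_n=n^{-s}$ only for $s>5/12$.
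- For each $m\ge2$, let $a_n=\frac12(\ln m)^{-1/2}$ for one $n\in J_{2^m}$, and let all other $a_n$ vanish. In the Rademacher case, $\Sigma_k+|S_k|\lesssim\sum_{2^m>k}(\ln m)^{-1/2}(2^m-k)^{-1/8}\to0$, so the series converges. The Gaussian series satisfies (i) and (ii) but diverges, since its terms do not tend to $0$. On the circle, the two laws always give the same answer [MP].

### 2.2. Results for an arbitrary basis

**Theorem 2.5.** *Let $d\ge2$, let $(X_n)$ be i.i.d., symmetric and nonconstant, and define $b$ by (1.1).*

*(a) If $X_1$ is subgaussian and $\mathrm{SZ}(b)<\infty$, then for every eigenbasis the series $\sum c_nX_n\varphi_n$ converges a.s. in $L^\infty(\mathbb R^d)$.*

*(b) Assume that $\max_{I(j)}|c_n|\le C_0\min_{I(j)}|c_n|$ for all $j$. If for some eigenbasis the series converges a.s. in $L^\infty([0,1]^d)$, then $\mathrm{SZ}(b)<\infty$.*

*(c) If $X_1$ is not subgaussian, there are an eigenbasis and coefficients, constant on each $I(j)$, such that $\mathrm{SZ}(b)<\infty$ and the series diverges a.s. in $L^\infty(\mathbb R^d)$.*

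Part (a) follows from the arguments of [IRT] and [IL]. The new statements are (b) and (c).

For unrestricted coefficients and $d\ge2$, no criterion can be independent of the basis. Indeed, put a single coefficient $1$ in each eigenspace $j=2^m$. In the standard basis the Rademacher series converges absolutely, because $\|h_\alpha\|_{L^\infty}\lesssim|\alpha|^{-1/12}$. With the eigenfunctions built in the proof of (c), its terms do not tend to $0$. So a basis has to be specified in Theorem 2.1, and we claim nothing for unrestricted coefficients in other bases beyond (a).

### 2.3. Notation and plan

The constants $c,C>0$, and those implicit in $\lesssim$ and $\approx$, depend only on $d$ unless other fixed parameters are present. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

Section 3 proves the results of Section 2.1, and Section 4 proves Theorem 2.5. The probabilistic tools are in the Annex (Section 5), which is independent of the rest. It contains the classical facts (P1)–(P4), a counting lemma, and the lower bound (Proposition 5.2) behind both necessity proofs.

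## 3. Proof of the results for the standard basis

### 3.1. Estimates of Hermite functions

For $k\in\mathbb N$, let $Q_k=[k^{3/4},(k+1)^{3/4}]$, so that $|Q_k|\approx(k+1)^{-1/4}$. For $k\in\mathbb N^d$, let $Q_k=\prod_m Q_{k_m}$. Let $\nu_k$ be normalized Lebesgue measure on $Q_k$.

The pointwise bounds in the next lemma are classical (see [Th, Chapter 1]). We give a Liouville–Green proof, which also yields the lower bound.

**Lemma 3.1.** *Let $d=1$, $k\in\mathbb N$, $i>-k$ and $n\in J_{k+i}$.*

*(1) If $i\ge1$, then $|e_n|\lesssim i^{-1/4}$ and $|e_n'|\lesssim(k+i)^{1/4}i^{1/4}$ on $Q_k$. Moreover $\int e_n^2\,d\nu_k\gtrsim i^{-1/2}$.*

*(2) If $i\le0$, then $|e_n|+|Q_k||e_n'|\lesssim e^{-c|i|}$ on $Q_k$.*

*(3) If $i,i'\ge1$ and $n'\in J_{k+i'}$, then*
$$\Big|\int e_ne_{n'}\,d\nu_k\Big|\lesssim(ii')^{-1/4}\min\Big(1,\frac{\sqrt{\max(i,i')}}{|i-i'|}\Big).$$

*Proof.* For $x\ge0$, write $h=h_n$, $\lambda=2n+1$, $s=\lambda^{2/3}$, $y=x^{4/3}$ and $q=\lambda-x^2$. Then
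$$h''+qh=0,\qquad e_n=s^{1/8}h,\qquad |q|\approx\max(s,y)^{1/2}|s-y|.$$

*The region $y\le s-\frac12$.* Put $f=q^{1/4}h$ and $g=q^{-1/2}f'=q^{-1/4}h'-\frac x2q^{-3/2}f$. A computation gives
$$g'=-(q^{1/2}+r)f,\qquad r=\tfrac12q^{-3/2}+\tfrac54x^2q^{-5/2}\le\tfrac54\lambda q^{-5/2}.$$
Hence $|(f^2+g^2)'|\le r(f^2+g^2)$. In this region $q\ge\sqrt\lambda(\sqrt\lambda-x)$ and $\sqrt\lambda-x\gtrsim\lambda^{-1/6}$. Therefore $\int_0^xr\lesssim1$ and $xq^{-3/2}\lesssim1$.

The formulas $h_{2m}(0)^2=\pi^{-1/2}4^{-m}\binom{2m}m$ and $h'_{2m+1}(0)=\sqrt{4m+2}\,h_{2m}(0)$ give $f(0)^2+g(0)^2\approx1$. By Gronwall's lemma,
$$q^{1/2}h^2+q^{-1/2}h'^2\approx f^2+g^2\approx1.\tag{3.1}$$

*The region $s-\frac12\le y\le s$.* This $x$-interval has length $O(s^{-1/4})$, and $q=O(s^{1/2})$ on it. We apply Gronwall's lemma to $(e_n,s^{-1/4}e_n')$. Together with (3.1), this gives
$$|e_n|\lesssim(1+s-y)^{-1/4},\qquad|e_n'|\lesssim s^{1/4}(1+s-y)^{1/4}\qquad(0\le y\le s).$$

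*The region $y\ge s$.* Here $e_n^2$ is convex and tends to $0$, so it decreases. Also $(e_n'^2+qe_n^2)'=-2xe_n^2\le0$, and $e_n'^2+qe_n^2$ tends to $0$. Thus $e_n'^2\ge|q|e_n^2$, and so $(e_n^2)'\le-2|q|^{1/2}e_n^2$. Since $|q|^{1/2}dx\approx(y-s)^{1/2}dy$, we obtain
$$|e_n|\lesssim e^{-c(y-s)^{3/2}},\qquad |e_n'(x)|\le\int_x^\infty|qe_n|\lesssim y^{1/4}e^{-c(y-s)}.$$
On $Q_k$ we have $|s-y-i|\le1$, so all the pointwise bounds follow.

For the lower bound in (1), let $I=\{x:k\le y\le k+\frac12\}$ and $\omega=s^{1/4}i^{1/2}$. On $I$, estimate (3.1) holds and $q\approx\omega^2$. Moreover $\omega|I|\gtrsim1$. The interpolation inequality on $I$ then gives
$$\int_Ih'^2\lesssim\omega^2\int_Ih^2+\omega^{-2}\int_Ih''^2\lesssim\omega^2\int_Ih^2 .$$
Integrating (3.1), we get $|I|\lesssim\omega\int_Ih^2$. Since $|I|\approx|Q_k|$, this is the desired bound.

By (1), it suffices to prove (3) for $i'\ge i+2$. We use the identity
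$$(e_n'e_{n'}-e_ne_{n'}')'=2(n'-n)e_ne_{n'}.$$
On $Q_k$ the Wronskian is $O\big((ii')^{-1/4}(k+i')^{1/4}\sqrt{i'}\big)$. In addition, $n'-n\gtrsim(k+i')^{1/2}(i'-i)$ and $|Q_k|^{-1}\lesssim(k+i')^{1/4}$. Integration over $Q_k$ proves (3). ∎

We return to dimension $d$. For $i\in\mathbb Z^d$, write $i=i^+-i^-$, where $i_m^+=\max(i_m,1)$. Thus $i^+\in\mathbb N_*^d$ and $i^-\in\mathbb N^d$. If $k\in\mathbb N^d$ and $\alpha\in J_{k+i}$, then $k-i^-\in\mathbb N^d$, and on $Q_k$
$$|e_\alpha|\lesssim e^{-c|i^-|}w_{i^+},\qquad|Q_{k_m}||\partial_me_\alpha|\lesssim e^{-c|i^-|}\,|i^+|\,w_{i^+}.\tag{3.2}$$
If moreover $i\in\mathbb N_*^d$, then
$$\int e_\alpha^2\,d\nu_k\approx w_i^2,\qquad\int|e_\alpha|\,d\nu_k\approx w_i.\tag{3.3}$$
The second estimate follows from the first and from (3.2).

### 3.2. Proof of Theorem 2.2: the upper bound

By homogeneity we take $\delta=1$. Let $F=\sum Y_\alpha e_\alpha$ and $U_k=\sup_{Q_k}|F|$. By parity and symmetry, the suprema of $|F|$ on the $2^d$ orthants have the same law. It therefore suffices to bound $\mathbb E\sup_kU_k$. For $D\subset\mathbb N_*^d$, let $S_k[D]$ be the sum (1.4) restricted to $i\in D$.

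*Step 1: one cell.* We claim that, for every $p\ge2d$,
$$\|U_k\|_p\lesssim1+\Sigma+\sum_{0\le j\le k}e^{-c|j|}\|S_{k-j}\|_p.\tag{3.4}$$
Cut $Q_k$ into $N^d$ congruent boxes. On each one, apply the rescaled embedding $W^{1,2d}\subset L^\infty$ and Hölder's inequality. For smooth $G$ this gives, uniformly in $p\ge2d$,
$$\sup_{Q_k}|G|\lesssim N^{d/p}\Big(\|G\|_{L^p(\nu_k)}+N^{-1}\sum_m|Q_{k_m}|\,\|\partial_mG\|_{L^p(\nu_k)}\Big).$$

Fix $j\in\mathbb N^d$ with $j\le k$, and a set $D\subset\{i\in\mathbb N_*^d:|i|<N\}$. Let $G$ be the part of $F$ coming from the sets $J_{k+i}$ with $i^-=j$ and $i^+\in D$. By Fubini's theorem, (3.2) and (P1),
$$\big\|\sup_{Q_k}|G|\big\|_p\lesssim N^{d/p}e^{-c|j|}\|S_{k-j}[D]\|_p.\tag{3.5}$$

Let $\ell_1$ be the least integer with $2^{\ell_1}\ge p$. For $D=\{|i|<N_{\ell_1}\}$ we have $N_{\ell_1}\le4^p$, so (3.5) gives the bound $Ce^{-c|j|}\|S_{k-j}\|_p$.

For $\ell\ge\ell_1$, use (3.5) with $D=D_\ell$, $N=N_{\ell+1}$, and the exponent $2^\ell\ge p$ in place of $p$. By (P2), the resulting bound is
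$$Ce^{-c|j|}\big(2^{\ell/2}\sigma_{k-j,\ell}+2^\ell N_\ell^{-1/4}\big).$$
Summing over $\ell$ and $j$ proves (3.4).

*Step 2: all cells.* Put $t=1+\Sigma+\tau$, so that $\sum_k\mathbb P(|S_k|>t)\le1$. Let $p\ge2d$ be an integer. By (P3), at most $M_p=8\cdot3^p$ indices $k$ satisfy $\|S_k\|_p>12t$. Call them exceptional. By (P2), every $k$ satisfies $\|S_k\|_p\lesssim pt$.

If $k$ is at distance greater than $p$ from all exceptional indices, then (3.4) gives
$$\|U_k\|_p\lesssim t+pt\sum_{|j|>p}e^{-c|j|}\lesssim t.$$
The number of other indices is at most $(2p+1)^dM_p\le A^p$, for some $A=A(d)$. Also $\|U_k\|_{2d}\lesssim t$ for every $k$. Lemma 5.1 now gives $\mathbb E\sup_kU_k\lesssim t$. ∎

### 3.3. Proof of Theorem 2.2: the lower bound

We keep $\delta=1$ and put $\theta=1+\big\|\|F\|_{L^\infty}\big\|_2$. Markov's inequality and (P3) give $\theta\lesssim1+\mathbb E\|F\|_{L^\infty}$. By (3.3),
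$$V_k\lesssim\int\mathbb EF^2\,d\nu_k\le\theta^2\qquad\text{for all }k.\tag{3.6}$$

*Step 1: $\Sigma\lesssim\theta$.* The point is that (3.6), used at other cells, prevents the variance seen from a given cell from concentrating on a few frequencies.

Fix $k$. We apply Proposition 5.2 on $(Q_k,\nu_k)$ with
$$f_\alpha=e_\alpha,\qquad B_\ell=\bigcup_{i\in D_\ell}J_{k+i},\qquad\sigma_\ell=\sigma_{k,\ell},\qquad a=\tfrac1{12},$$
and with $C\theta$ in place of $\theta$. Hypothesis (H1) follows from (3.2) and (3.3). For $\alpha\in B_\ell$ we have $|e_\alpha|\lesssim N_\ell^{-1/4}$ on $Q_k$, so the left side of (H3) vanishes when $C$ is large.

To check (H2), fix $i\in D_\ell$ and choose a coordinate $m$ with $r:=i_m\ge N_\ell/d$. We claim that
$$\sum_{i'\in\mathbb N_*^d}w_{i'}^2\mu_{k+i'}\min\Big(1,\frac{\max(r,i'_m)}{|r-i_m'|^2}\Big)\lesssim r^{-1/6}\theta^2.\tag{3.7}$$

If $|i'_m-r|>\frac12r^{2/3}$, the minimum is at most $6r^{-1/3}$. These terms contribute at most $6r^{-1/3}V_k$.

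In the other terms, $i'_m\ge r/2$, and $i_m'$ runs through a set $\{u+1,\dots,u+L\}$ with $u\ge0$ and $L\le2r^{2/3}$. Let $\bar u\in\mathbb N^d$ have $m$-th coordinate $u$ and all other coordinates zero. Then
$$w_{i'}^2\le(2L/r)^{1/2}w_{i'-\bar u}^2,$$
so these terms contribute at most $2r^{-1/6}V_{k+\bar u}$. Thus (3.7) follows from (3.6).

Write $v_\alpha=\mathbb EY_\alpha^2$. By Lemma 3.1(3) and (3.7), the kernel $K_\ell$ of Proposition 5.2 satisfies
$$\iint K_\ell^2\,d\nu_kd\nu_k=\sum_{\alpha,\beta\in B_\ell}v_\alpha v_\beta\Big(\int e_\alpha e_\beta\,d\nu_k\Big)^2\lesssim\sigma_{k,\ell}^2N_\ell^{-1/6}\theta^2\lesssim N_\ell^{-1/6}\theta^4.$$
This gives (H2). Proposition 5.2 and (P1) yield $\Sigma_k\lesssim\theta$.

*Step 2: distant terms are negligible.* Fix an integer $p\ge2d$. Put $R=2^p$ and $D=\{i\in\mathbb N_*^d:|i|\le R\}$. If $D_\ell$ meets $\{|i|>R/2\}$, then $2^{\ell+1}>p$. Step 1 therefore gives, for every $k$,
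$$\sum_{i\in\mathbb N_*^d,\ |i|>R/2}w_i^2\mu_{k+i}\le\frac{2\Sigma^2}p\lesssim\frac{\theta^2}p.\tag{3.8}$$

Let $x\in Q_k$, and let $T$ be any subsum of $F(x)$ that involves only sets $J_{k+i}$ with $i\in\mathbb Z^d$, $|i|>R$. For such $i$, either $|i^+|>R/2$ or $|i^-|>R/2$. By (3.2), the terms of $T$ are $O(R^{-1/4})$. By (3.2), (3.6) and (3.8),
$$\mathbb ET^2\lesssim\frac{\theta^2}p\sum_je^{-2c|j|}+\theta^2\sum_{|j|>R/2}e^{-2c|j|}\lesssim\frac{\theta^2}p.$$
The same bounds hold for $S_k-S_k[D]$. Hence (P2) gives
$$\|T\|_p\lesssim\theta,\qquad\|S_k-S_k[D]\|_p\lesssim\theta.\tag{3.9}$$

*Step 3: $\tau\lesssim\theta$.* Let $G_k(x)=\sum_{i\in D}\sum_{\alpha\in J_{k+i}}Y_\alpha e_\alpha(x)$. By (P1), Jensen's inequality and (3.3),
$$\int\|G_k(x)\|_p\,d\nu_k(x)\ge\Big\|\sum_{i\in D}\sum_{\alpha\in J_{k+i}}Y_\alpha\int|e_\alpha|\,d\nu_k\Big\|_p\gtrsim\|S_k[D]\|_p .$$
So we can choose a deterministic point $x_k\in Q_k$ with $\|S_k[D]\|_p\lesssim\|G_k(x_k)\|_p$.

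Let $\mathcal K\subset\mathbb N^d$ consist of $M_p$ points at mutual distances greater than $2R$. The variables $G_k(x_k)$, $k\in\mathcal K$, are independent. The function $\widetilde F=\sum_{k\in\mathcal K}G_k$ is a subsum of $F$, so $\mathbb E\|\widetilde F\|_{L^\infty}\le\theta$. Each difference $\widetilde F(x_k)-G_k(x_k)$ is a sum $T$ as in Step 2. Consequently
$$\mathbb E\max_{k\in\mathcal K}|G_k(x_k)|\le\theta+CM_p^{1/p}\theta\le C_1\theta .$$

With probability at least $\frac12$, this maximum is at most $2C_1\theta$. By independence,
$$\sum_{k\in\mathcal K}\mathbb P(|G_k(x_k)|>2C_1\theta)\le\ln2.$$
One of these probabilities is at most $1/M_p$. For that $k$, (P3) gives $\|G_k(x_k)\|_p\lesssim\theta$. Then (3.9) gives $\|S_k\|_p\le C_2\theta$, with $C_2$ independent of $p$ and $\mathcal K$.

It follows that $\{k:\|S_k\|_p>C_2\theta\}$ contains no such set $\mathcal K$. By considering a maximal separated subset, we see that it has at most $(4R+1)^dM_p\le A^p$ elements, for some $A=A(d)$. Finally, $\|S_k\|_{2d}\lesssim\theta$ for every $k$, by (3.6) and (P2). Lemma 5.1 gives $\tau\lesssim\theta$. ∎

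### 3.4. Proof of Theorem 2.1

Since $w_i\lesssim N_\ell^{-1/4}$ on $D_\ell$, every family satisfies
$$\Sigma_k\lesssim\Big(\sum_{i\in\mathbb N_*^d}\mu_{k+i}\Big)^{1/2}.\tag{3.10}$$

**Lemma 3.2.** *Let $Y$ be as in Section 1.2, let $Y'_\alpha=Y_\alpha\mathbf 1_{|Y_\alpha|\le\delta_\alpha}$, and put $W=Y-Y'$. Suppose that $\sum\mathbb E(|W_\alpha|+|W_\alpha|^5)<\infty$. Then $Y$ satisfies (ii) and (iii) if and only if $Y'$ does.*

*Proof.* We have $\Sigma_k(Y')\le\Sigma_k(Y)\le\Sigma_k(Y')+\Sigma_k(W)$, and $W$ satisfies (ii) by (3.10). Young's inequality gives
$$\sum_k\mathbb E|S_k(W)|^5\le\|w\|_{\ell^5}^5\,\mathbb E\Big(\sum_\alpha|W_\alpha|\Big)^5.$$
The right side is finite, as one sees by expanding the power and using independence. So $W$ satisfies (iii). The lemma follows from $S_k(Y)=S_k(Y')+S_k(W)$. ∎

Each side of the equivalence in Theorem 2.1 implies that $\xi_\alpha/\Lambda_\alpha\to0$ a.s. If the series converges, this holds because $\|e_\alpha\|_{L^\infty}\approx1$. If (i)–(iii) hold, it follows from the Borel–Cantelli lemma and Lévy's inequality
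$$\mathbb P\Big(\max_{\alpha\in J_{k+(1,\dots,1)}}|Y_\alpha|>\varepsilon\Big)\le2\,\mathbb P(|S_k|>\varepsilon).\tag{3.11}$$

We may therefore assume that $\xi_\alpha/\Lambda_\alpha\to0$ a.s. By independence, $\sum\mathbb P(|\xi_\alpha|>\varepsilon\Lambda_\alpha)<\infty$ for every $\varepsilon>0$. Thus (i) holds, and there are $\delta_\alpha\in(0,1]$ tending to $0$ with $\sum\mathbb P(|\xi_\alpha|>\delta_\alpha\Lambda_\alpha)<\infty$. Truncating at $\delta_\alpha\Lambda_\alpha$ changes a.s. only finitely many terms. By Lemma 3.2, it does not affect (ii) and (iii). It remains to treat $\sum Y_\alpha e_\alpha$ when $|Y_\alpha|\le\delta_\alpha\to0$.

A superscript $E$ will indicate that only the $Y_\alpha$ with $\alpha\in E$ are kept. Let $E_N=\{\alpha:|\alpha|\ge N\}$. By (P4), (P1) and Theorem 2.2, a.s. convergence is equivalent to
$$\lim_{N\to\infty}\ \sup_{E\subset E_N\text{ finite}}(\Sigma^E+\tau^E)=0.\tag{3.12}$$

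Assume (ii) and (iii). For $E\subset E_N$ we have $\Sigma_k^E\le\Sigma_k^{E_N}\le\Sigma_k$. For each fixed $k$, dominated convergence gives $\Sigma_k^{E_N}\to0$. By (ii) this convergence is uniform in $k$. Next, (P1) and Chebyshev's inequality give
$$\mathbb P(|S_k^E|>\varepsilon)\le\min\big(2\,\mathbb P(|S_k|>\varepsilon),\ \varepsilon^{-2}(\Sigma_k^{E_N})^2\big).$$
By (iii) and dominated convergence, the sum over $k$ of the right side tends to $0$. Hence $\tau^E\le\varepsilon$ for large $N$, and (3.12) holds.

Conversely, assume (3.12) and fix $\varepsilon>0$. Choose $N$ such that $\Sigma^E+\tau^E<\varepsilon$ for all finite $E\subset E_N$. Letting $E$ increase to $E_N$, monotone convergence and Fatou's lemma give
$$\sup_k\Sigma_k^{E_N}\le\varepsilon,\qquad\sum_k\mathbb P(|S_k^{E_N}|>\varepsilon)\le1.$$
The finitely many indices outside $E_N$ affect only finitely many $\Sigma_k$ and $S_k$, each by a finite amount. So (ii) and (iii) hold. ∎

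### 3.5. Proof of the corollaries

*Proof of Corollary 2.3.* By (P4) we may replace $c_\alpha$ by $|c_\alpha|$. Let $Y_\alpha=a_\alpha X_\alpha$, without truncation. If (i) holds, then for both laws the $a_\alpha$ are bounded and
$$\mathbb E|Y_\alpha|^5\mathbf 1_{|Y_\alpha|>1}\lesssim\mathbb P(|Y_\alpha|>1),$$
so Lemma 3.2 applies with $\delta_\alpha=1$. Conversely, (ii) and (iii) for $Y$ imply (i), by (3.11) and the Borel–Cantelli lemmas. Thus convergence is equivalent to (ii) and (iii) for the untruncated family.

In the Gaussian case $S_k$ has law $\mathcal N(0,V_k)$, and the claim follows from the usual tail bounds.

In the Rademacher case, Hoeffding's inequality gives
$$\mathbb P\big(|S_k|>\varepsilon+\sqrt{2\varepsilon}\big)\le2e^{-\varepsilon/\rho_k(\varepsilon)^2},$$
which proves sufficiency. For necessity we use Montgomery-Smith's theorem [MS]: there is an absolute $c>0$ such that, for $0\ne z\in\ell^2$ and $t>0$,
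$$\mathbb P\Big(\sum\varepsilon_nz_n>cK(z,t)\Big)\ge ce^{-t^2/c},\qquad K(z,t)=\inf_{z=z'+z''}\big(\|z'\|_{\ell^1}+t\|z''\|_{\ell^2}\big).$$
For the coefficients of $S_k$ we have $K(z,t)\ge\min(\varepsilon,t\rho_k(\varepsilon))$. When $\rho_k(\varepsilon)>0$, the choice $t=\sqrt{c\varepsilon}/\rho_k(\varepsilon)$ gives
$$ce^{-\varepsilon/\rho_k(\varepsilon)^2}\le\mathbb P\big(S_k>c\min(\varepsilon,\sqrt{c\varepsilon})\big),$$
which is summable by (iii). ∎

*Proof of Corollary 2.4.* Condition (i) follows from Chebyshev's inequality. For the truncated family we have $\mu\in\ell^1$, so (ii) follows from (3.10). Rosenthal's inequality gives
$$\mathbb ES_k^6\lesssim V_k^3+\sum_iw_i^6\mu_{k+i}.$$
Since $w\in\ell^6$, Young's inequality shows that this is summable in $k$. Hence (iii) holds. ∎

## 4. Proof of the results for an arbitrary basis

In this section $d\ge2$, $j\ge1$ and $\mathcal E_j=\ker(H-2j-d)$. We put $Q=[0,1]^d$, $Q^*=[-3,3]^d$ and $p=\frac{2(d+1)}{d-1}$. We use the classical bound on the spectral function (see [IRT, Section 1.1]):
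$$\sup_{x\in\mathbb R^d}\sum_{n\in I(j)}|\varphi_n(x)|^2\lesssim j^{d/2-1}.\tag{4.1}$$

### 4.1. Local estimates of eigenfunctions

**Lemma 4.1.** *We have $\int_Q\sum_{n\in I(j)}|\varphi_n|^2\gtrsim j^{d/2-1}$. Moreover, every $\varphi\in\mathcal E_j$ satisfies*
$$\|\varphi\|_{L^2(Q^*)}^2\lesssim j^{-1/2}\|\varphi\|_{L^2(\mathbb R^d)}^2,\qquad\|\varphi\|_{L^p(Q)}^p\lesssim j^{1/2}\|\varphi\|_{L^2(Q^*)}^p.$$

*Proof.* Lemma 3.1 gives $\int_0^1h_n^2\approx\int_{-3}^3h_n^2\approx(n+1)^{-1/2}$. The spectral function does not depend on the basis. Computing it in the basis $(h_\alpha)_{|\alpha|=j}$, which has about $j^{d-1}$ elements, proves the first claim.

For the second, split the expansion of $\varphi$ into $d$ orthogonal pieces, with $\alpha_m\ge j/d$ in the $m$-th piece. That piece has the form $\sum_{n\ge j/d}h_n(x_m)\psi_n$, where the $\psi_n$ are orthogonal functions of the other variables. Integration over $\{|x_m|\le3\}$ gives the claim.

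For the third we use Sogge's theorem [So] on the torus $(\mathbb R/2\pi\mathbb Z)^d$: the projector $P_r$ onto the frequencies of length in $[r,r+1)$ has norm $O((1+r)^{1/p})$ from $L^2$ to $L^p$.

Let $\omega=\sqrt{2j+d}$ and $u=\chi\varphi$, where $\chi\in C_c^\infty((-2,2)^d)$ equals $1$ on $Q$. Then
$$(\Delta+\omega^2)u=|x|^2u+2\nabla\chi\cdot\nabla\varphi+\varphi\Delta\chi.$$
By Caccioppoli's inequality, the $L^2$ norm of this function is $O(\omega\|\varphi\|_{L^2(Q^*)})$. Therefore
$$\sum_{r\in\mathbb N}(1+|r-\omega|)^2\|P_ru\|_{L^2}^2\lesssim\|u\|_{L^2}^2+\omega^{-2}\|(\Delta+\omega^2)u\|_{L^2}^2\lesssim\|\varphi\|_{L^2(Q^*)}^2.$$
Since $2/p<1$, we have $\sum_r(1+r)^{2/p}(1+|r-\omega|)^{-2}\lesssim\omega^{2/p}$. Sogge's bound and the Cauchy–Schwarz inequality give $\|u\|_{L^p}\lesssim\omega^{1/p}\|\varphi\|_{L^2(Q^*)}$. ∎

### 4.2. Proof of Theorem 2.5

Put $B_\ell=\bigcup_{N_\ell\le j<N_{\ell+1}}I(j)$ and $\sigma_\ell^2=\sum_{N_\ell\le j<N_{\ell+1}}b_j$.

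*(a)* Applied to the coefficients in $B_\ell$, the inequality of [IRT, Theorem 2.5] states that for large $\ell$
$$\Big\|\sum_{n\in B_\ell}c_nX_n\varphi_n\Big\|_{L^\infty}\le C2^{\ell/2}\sigma_\ell$$
with probability at least $1-N_{\ell+1}^{-1}$. By the Borel–Cantelli lemma, a subsequence of the partial sums converges a.s. We conclude by (P4).

*(b)* If a series with nonconstant i.i.d. multipliers converges a.s. in a Banach space, then so does the corresponding Rademacher series (Hoffmann-Jørgensen; see [IRT, Theorem 5.2]). By (P4) and (P1), there is $M<\infty$ such that every finite subsum of $\sum\varepsilon_nc_n\varphi_n$ has norm at most $M$ in $L^2(\Omega;L^\infty(Q))$. Lemma 4.1 and the assumption on the coefficients then give $\sum_jb_j\lesssim M^2$. We may assume $b\ne0$.

We apply Proposition 5.2 on $T=Q\times\{1,\sqrt{-1}\}$ with its uniform probability measure $\nu$. We take
$$Y_n=\varepsilon_n,\qquad f_n(x,z)=\operatorname{Re}(zc_n\varphi_n(x)),\qquad a=\tfrac1{10},\qquad\theta=C_1\Big(\sum_jb_j\Big)^{1/2},$$
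with $C_1$ large. Hypothesis (H1) follows from (4.1), Lemma 4.1 and the assumption on the coefficients.

Let $\Gamma_j$ be the Gram matrix of $(f_n)_{n\in I(j)}$ in $L^2(\nu)$. Its trace is $O(b_j)$. By Lemma 4.1, its operator norm is $O(b_jj^{-(d-1)/2})$. Hence
$$\iint\Big|\sum_{n\in I(j)}f_n(s)f_n(t)\Big|\,d\nu\,d\nu\le(\operatorname{tr}\Gamma_j^2)^{1/2}\lesssim b_jj^{-1/4}.$$
Summing over $N_\ell\le j<N_{\ell+1}$ gives (H2).

Finally, $p-2=4/(d-1)\le4$. By Lemma 4.1 and (4.1),
$$\sum_{n\in I(j)}\int|f_n|^p\,d\nu\lesssim j^{1/2}\big(b_jj^{-\frac{d-1}2}\big)^{\frac{p-2}2}\sum_{n\in I(j)}\|c_n\varphi_n\|_{L^2(Q^*)}^2\lesssim b_j^{p/2}j^{-1/2}.$$
With $\eta_\ell=N_\ell^{-1/10}$, the left side of (H3) is therefore at most
$$C(\theta\eta_\ell)^{2-p}\sigma_\ell^pN_\ell^{-1/2}\le\theta^2\eta_\ell.$$
Proposition 5.2, applied to any finite number of blocks, gives $\mathrm{SZ}(b)\lesssim M$.

*(c)* We first build the basis. A unit vector $\varphi\in\mathcal E_j$ satisfies $\int|x|^2|\varphi|^2\le2j+d$. So at least half of its mass lies in the ball $\{|x|^2\le2(2j+d)\}$.

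Let $\mathcal E\subset\mathcal E_j$ be a subspace with $\dim\mathcal E\ge\frac12\dim\mathcal E_j$. The diagonal of its reproducing kernel is then at least $cj^{d-1}j^{-d/2}$ at some point of this ball. Normalizing the kernel at that point gives a unit vector $\varphi\in\mathcal E$ with
$$\|\varphi\|_{L^\infty}^2\ge cj^{d/2-1}.$$
By repeatedly passing to orthogonal complements, we obtain an orthonormal basis of $\mathcal E_j$ in which at least $j/2$ vectors satisfy this bound.

Since $X_1$ is not subgaussian, we can choose $t_m\ge2^m$ such that $\mathbb P(|X_1|>t_m)\ge\exp(-4^{-m}t_m^2)$ and the integers $j_m=\lceil\exp(4^{-m}t_m^2)\rceil$ increase strictly. Choose coefficients that are constant on each $I(j)$, with $b_{j_m}=t_m^{-2}$ and $b_j=0$ for all other $j$. Then
$$\mathrm{SZ}(b)\le\sum_mt_m^{-1}\sqrt{\log_2(2j_m)}\lesssim\sum_m2^{-m}<\infty.$$
On the other hand,
$$\sum_n\mathbb P\big(\|c_nX_n\varphi_n\|_{L^\infty}>\sqrt c\big)\ge\sum_m\frac{j_m}2\,\mathbb P(|X_1|>t_m)=\infty.$$
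Almost surely the terms of the series do not tend to $0$, so it diverges. ∎

## 5. Annex: tools on sums of independent variables

### 5.1. Classical facts

Let the $U_n$ be independent symmetric variables in a separable Banach space, and let $S=\sum U_n$. The following facts can be found in [LT, Chapters 1, 2, 4 and 6].

**(P1)** (Contraction and Lévy inequalities.) For $p\ge1$ and real $t_n$, the quantity $\|\sum t_nU_n\|_p$ is convex in $(t_n)$, depends only on $(|t_n|)$, and is nondecreasing in each $|t_n|$. If $S'$ is a subsum of $S$, then $\mathbb P(\|S'\|>t)$ and $\mathbb P(\max_n\|U_n\|>t)$ are both at most $2\,\mathbb P(\|S\|>t)$.

**(P2)** (Bernstein.) If the $U_n$ are real and $|U_n|\le\delta$, then $\|S\|_p\lesssim\sqrt p\,\|S\|_2+p\delta$ for $p\ge2$.

**(P3)** (Hoffmann-Jørgensen, [LT, Proposition 6.8].) Let $p\ge1$ and $M_p=8\cdot3^p$. If $\|U_n\|\le\delta$ and $\mathbb P(\|S\|>t)\le1/M_p$, then $\|S\|_p\le6(t+\delta)$.

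**(P4)** If a fixed subsequence of the partial sums converges a.s., then the series converges a.s. This property is preserved by reordering and by bounded scalar multipliers. If the $\|U_n\|$ are uniformly bounded, it is equivalent to convergence in $L^p(\Omega)$, for any $1\le p<\infty$.

**Lemma 5.1.** *Let $(U_k)$ be any countable family of real random variables, and let $t>0$, $A\ge1$. Assume that $\|U_k\|_{2d}\le t$ for all $k$, and that $\#\{k:\|U_k\|_p>t\}\le A^p$ for all integers $p\ge2d$. Then*
$$\sum_k\mathbb P(|U_k|>ut)\le2A^3u^{-2}\qquad(u\ge2A).$$
*In particular, $\mathbb E\sup_k|U_k|\le C(A)\,t$.*

*Proof.* Let $p_k\ge2d$ be the supremum of the integers $p$ with $\|U_k\|_p\le t$. If $p_k=\infty$, then $|U_k|\le t$ a.s. For finite $p$, at most $A^{p+1}$ indices have $p_k=p$. Markov's inequality bounds the sum by $\sum_{p\ge2}A^{p+1}u^{-p}$. ∎

### 5.2. A lower bound of Salem–Zygmund type

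Second moment lower bounds for a single random polynomial go back to [SZ]; see [KT] for general orthonormal systems. We treat all blocks at once with one Riesz product. Its second moment is computed as in the $L^2$ theory of Kahane's multiplicative chaos [K].

**Proposition 5.2.** *Let $\nu$ be a probability measure on a compact metric space $T$, and let $B_0,\dots,B_L$ be disjoint finite sets. For $n\in\bigcup B_\ell$, let $f_n\in C(T;\mathbb R)$, and let the $Y_n$ be independent and symmetric with $|Y_n|\le1$. Put*
$$v_n=\mathbb EY_n^2,\qquad F=\sum_n Y_nf_n,\qquad K_\ell(s,t)=\sum_{n\in B_\ell}v_nf_n(s)f_n(t).$$
*Let $A\ge1$, $0<a\le1$, $\theta>0$, $0\le\sigma_\ell\le\theta$ and $\eta_\ell=N_\ell^{-a}$. Assume that for every $\ell$:*

*(H1) $\sup_tK_\ell(t,t)\le A\sigma_\ell^2$ and $\int K_\ell(t,t)\,d\nu\ge\sigma_\ell^2/A$;*

*(H2) $\iint|K_\ell|\,d\nu\,d\nu\le\theta^2\eta_\ell$;*

*(H3) $\int\sum_{n\in B_\ell}v_nf_n^2\,\mathbf 1_{|f_n|>\theta\eta_\ell}\,d\nu\le\theta^2\eta_\ell$.*

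*Then*
$$\sum_{\ell=0}^L2^{\ell/2}\sigma_\ell\le C(A,a)\Big(\theta+\big\|\sup_T|F|\big\|_2\Big).$$

*Proof.* By homogeneity we take $\theta=1$. Choose $\ell_0=\ell_0(A,a)$ such that $2^{\ell/2}\eta_\ell^{7/8}\le1$ and $\eta_\ell^{3/4}\le1/(2A)$ for all $\ell\ge\ell_0$. Call $\ell$ good if $\ell\ge\ell_0$ and $\sigma_\ell\ge\eta_\ell^{1/8}$. The other indices contribute at most $C(A,a)$ to the left side. From now on, $\ell$ and $\ell'$ denote good indices.

Let $\kappa=(a\ln2/(16A))^{1/2}$. For $n\in B_\ell$, put
$$\tilde f_n=f_n\mathbf 1_{|f_n|\le\eta_\ell},\qquad g_n=\kappa\,2^{\ell/2}\sigma_\ell^{-1}\tilde f_n,$$
and put $g_n=0$ on the other blocks. Then $|g_n|\le1$, so that
$$\Pi(t)=\prod_n\big(1+Y_ng_n(t)\big)\ge0.$$
Let $Z=\int\Pi\,d\nu$. Independence gives $\mathbb E[F(t)\Pi(t)]=\sum_n v_nf_n(t)g_n(t)$. By (H1) and (H3),
$$\int\sum_{n\in B_\ell}v_nf_n\tilde f_n\,d\nu\ge\frac{\sigma_\ell^2}A-\eta_\ell\ge\frac{\sigma_\ell^2}{2A}.$$
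Consequently
$$\frac\kappa{2A}\sum_\ell2^{\ell/2}\sigma_\ell\le\mathbb E\int F\Pi\,d\nu\le\|Z\|_2\,\big\|\sup_T|F|\big\|_2 .$$

It remains to bound $\|Z\|_2$. Put $u_\ell(s,t)=\big|\sum_{n\in B_\ell}v_ng_n(s)g_n(t)\big|$. Then
$$\mathbb EZ^2=\iint\prod_n\big(1+v_ng_n(s)g_n(t)\big)\le\iint e^{\sum_\ell u_\ell}\le1+\sum_\ell\iint u_\ell\,e^{\sum_{\ell'\le\ell}u_{\ell'}}.$$
By (H1) we have $u_\ell\le A\kappa^22^\ell$. The last exponential is therefore at most
$$e^{2A\kappa^22^\ell}=(2N_\ell)^{a/8}\le2\eta_\ell^{-1/8}.$$

Let $\tilde K_\ell$ be the kernel built from the $\tilde f_n$, and let $r_\ell=\sum_{n\in B_\ell}v_n(f_n-\tilde f_n)^2$. The Cauchy–Schwarz inequality gives
$$|\tilde K_\ell-K_\ell|(s,t)\le\sqrt A\,\big(r_\ell(s)^{1/2}+r_\ell(t)^{1/2}\big).$$
By (H2) and (H3), $\iint|\tilde K_\ell|\le3\sqrt{A\eta_\ell}$. Since $\sigma_\ell^2\ge\eta_\ell^{1/4}$, it follows that $\iint u_\ell\le3\sqrt A\,2^\ell\eta_\ell^{1/4}$. Therefore
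$$\mathbb EZ^2\le1+6\sqrt A\sum_{\ell}2^\ell\eta_\ell^{1/8}\le C(A,a),$$
which completes the proof. ∎

## References

[BL] W. Bednorz, R. Latała, *On the boundedness of Bernoulli processes*, Ann. of Math. 180 (2014).

[I1] R. Imekraz, *Multidimensional Paley–Zygmund theorems and sharp $L^p$ estimates for some elliptic operators*, Ann. Inst. Fourier 69 (2019), 2723–2809.

[I2] R. Imekraz, *A necessary and sufficient condition for probabilistic continuity on a boundaryless compact Riemannian manifold*, J. Éc. polytech. Math. 9 (2022), 747–805.

[IL] R. Imekraz, M. Latocca, *Almost sure uniform convergence of random Hermite series*, arXiv:2506.03858.

[IRT] R. Imekraz, D. Robert, L. Thomann, *On random Hermite series*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1403.4913.

[K] J.-P. Kahane, *Sur le chaos multiplicatif*, Ann. Sci. Math. Québec 9 (1985).

[KT] B. Kashin, L. Tzafriri, *Lower estimates for the supremum of some random processes*, East J. Approx. 1 (1995).

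[LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[MP] M. B. Marcus, G. Pisier, *Random Fourier Series with Applications to Harmonic Analysis*, Ann. of Math. Stud. 101, Princeton, 1981.

[MS] S. J. Montgomery-Smith, *The distribution of Rademacher sums*, Proc. Amer. Math. Soc. 109 (1990), 517–522.

[SZ] R. Salem, A. Zygmund, *Some properties of trigonometric series whose terms have random signs*, Acta Math. 91 (1954), 245–301.

[So] C. D. Sogge, *Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds*, J. Funct. Anal. 77 (1988), 123–138.

[T] M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, 2nd ed., Springer, 2021.

[Th] S. Thangavelu, *Lectures on Hermite and Laguerre Expansions*, Math. Notes 42, Princeton, 1993.
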